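\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tf}{\widetilde f}
\newcommand{\tg}{\widetilde g}
\newcommand{\Z}{\mathbb{Z}}

\title[Hom complexes and the local Helly property]{Homotopy types of Hom complexes of graph homomorphisms whose codomains are locally Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55U05, 05C15, Secondary 55P20, 20F67}
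\keywords{Hom complex, Helly property, aspherical space, Busemann function, poset topology}

\begin{document}

\begin{abstract}
We determine the homotopy type of every connected component of the Hom complex $\Hom(G,H)$ when $H$ is \emph{locally Helly}. This class contains the square-free graphs, treated by Fujii--Kimura--Nozaki and by Matsushita, as well as the circular cliques of ratio between $2$ and $4$ and many quadrangulations of surfaces. Each component is aspherical, and its fundamental group is an explicit subgroup of a centralizer. If the square complex of $H$ has hyperbolic fundamental group and $G$ is connected, each component is homotopy equivalent to a point, a circle, or a component of $\Hom(K_2,H)$, and for fixed $H$ the case can be decided in polynomial time. We also prove a converse. If $H$ is $K_{2,3}$-free and no edge lies in exactly one square, then either $H$ is locally Helly, or every finite connected complex is homotopy equivalent to a component of some $\Hom(G,H)$.
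\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{Hom complex} $\Hom(G,H)$ of two finite simple graphs records how the homomorphisms $G\to H$ can be deformed into one another. It originates in Lov\'asz's work on chromatic numbers; see \cite{Lov78,BK06}. A description of its components that is valid for every $G$ was obtained for cycles $H$ in \cite{FIKNS}, following \cite{CK06}. Fujii, Kimura and Nozaki \cite{FKN} and, independently, Matsushita \cite{Mat25} extended it to graphs $H$ containing no \emph{square}, that is, no $4$-cycle. They proved that for connected $G$ and $H$, every component is then homotopy equivalent to a point, a circle, or a component of the graph $H\times K_2$.

Here we allow squares, and impose instead a condition of nonpositive curvature. We write $N(x)$ for the set of neighbors of a vertex $x$.

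\begin{definition}\label{def:LH}
A graph $H$ is \emph{locally Helly} if, for all vertices $a,b,c$ having a common neighbor, there is a vertex $m$ with
\[
\bigl(N(a)\cap N(b)\bigr)\cup\bigl(N(b)\cap N(c)\bigr)\cup\bigl(N(c)\cap N(a)\bigr)\subseteq N(m).
\]
A \emph{corner} of $H$ is a vertex $z$ together with three distinct neighbors of $z$, any two of which have a common neighbor other than $z$.
\end{definition}

Every graph without corners is locally Helly. This includes the square-free graphs, and more generally the graphs in which each edge lies in at most one square. Further examples are given in Section~\ref{subsec:examples}.

Let $H$ be connected, and let $X(H)$ be the complex obtained by attaching a $2$-cell along each square of $H$. We write $\pi(H)$ for its fundamental group, $\pi(H)_\ev$ for the subgroup represented by closed walks of even length, and $\tH$ for the $1$-skeleton of its universal cover. Given $f\colon G\to H$, let $B_f$ be the component of $\Hom(G,H)$ containing $f$, and let $\Lambda_f\subseteq\pi(H)$ be the image of $\pi_1(G)$. A closed walk $\omega$ in $G$ is \emph{$f$-tight} if the infinite repetition of $f(\omega)$ lifts to a geodesic ray in $\tH$. The lifts compatible with the choice of base points are the \emph{$f$-tight rays} (Definition~\ref{def:tight}). Each such ray $\lambda$ has a Busemann function $b_\lambda(z)=\lim_{i\to\infty}\bigl(d(z,\lambda_i)-i\bigr)$ on $V(\tH)$. Our main theorem reads as follows.

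\begin{theorem}\label{thm:main}
Let $G$ and $H$ be finite connected graphs with at least two vertices, let $H$ be locally Helly, and let $f\colon G\to H$ be a homomorphism. Then $B_f$ is an Eilenberg--MacLane space $K(R_f,1)$, where
\[
R_f=\{\,c\in\pi(H)_\ev \mid c \text{ centralizes }\Lambda_f,\text{ and } b_\lambda\circ c=b_\lambda\text{ for every $f$-tight ray }\lambda\,\}.
\]
In particular, each component of $\Hom(K_2,H)$ is a $K(\pi(H)_\ev,1)$, and $B_f$ is homotopy equivalent to a covering space of it.
\end{theorem}

Thus, for a locally Helly $H$, the components of $\Hom(G,H)$ are homotopy equivalent to wedges of circles for all connected $G$ if and only if $\pi(H)_\ev$ is free. The list of three homotopy types persists under a weaker assumption than freeness.

\begin{theorem}\label{thm:cases}
In the situation of Theorem~\ref{thm:main}, suppose that $\pi(H)$ is word-hyperbolic. Then $B_f$ is homotopy equivalent to
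\begin{enumerate}[label=\textup{(\arabic*)}]
\item a component of $\Hom(K_2,H)$, if $\Lambda_f$ is trivial;
\item a circle, if $\Lambda_f$ is nontrivial and abelian and there is no $f$-tight closed walk;
\item a point, in all other cases.
\end{enumerate}
Case \textup{(1)} requires $G$ to be bipartite. For bipartite $G$ it applies to exactly two components if $H$ is bipartite, and to exactly one otherwise. For fixed $H$, the case can be computed from $G$ and $f$ in polynomial time.
\end{theorem}

For square-free $H$ we have $X(H)=H$, so $\pi(H)$ is free and each component of $H\times K_2$ is a $K(\pi(H)_\ev,1)$. Hence Theorem~\ref{thm:cases} contains \cite[Theorems~1.1 and~1.2]{FKN} and the main theorem of \cite{Mat25}.

A graph is square-free when any two distinct vertices have at most one common neighbor. It is \emph{$K_{2,3}$-free} when they have at most two. On a large part of this next class, our hypothesis is also necessary, and its failure destroys every restriction on the homotopy type.

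\begin{theorem}\label{thm:dichotomy}
Let $H$ be a finite connected $K_{2,3}$-free graph in which no edge lies in exactly one square.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $H$ has no corner, then all components of $\Hom(G,H)$ are aspherical for every finite graph $G$.
\item If $H$ has a corner, then every finite connected simplicial complex is homotopy equivalent to a component of $\Hom(G,H)$ for some finite connected graph $G$.
\end{enumerate}
In particular, the conclusion of \textup{(1)} holds if and only if $H$ is locally Helly.
\end{theorem}

Part (2) applies, for instance, to $K_4$ and to the hypercubes of dimension at least $3$. The three theorems have the following concrete consequences.

\begin{corollary}\label{cor:examples}
Let $G$ range over the finite connected graphs with at least two vertices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For the circular clique $K_{n/k}$ with $2<n/k<4$, every component of $\Hom(G,K_{n/k})$ is homotopy equivalent to a point or a circle.
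\item Let $H$ have minimum degree at least $3$ and be cellularly embedded in a closed connected surface $\Sigma$ with $\chi(\Sigma)<0$, so that the face boundaries are exactly the squares of $H$. If $H$ has no vertex of degree $3$, then every component of $\Hom(G,H)$ is homotopy equivalent to a point, a circle, or a surface $\Sigma'$. Here $\Sigma'=\Sigma$ if $H$ is bipartite, and $\Sigma'$ is a double cover of $\Sigma$ otherwise. If $H$ has a vertex of degree $3$, then every finite connected homotopy type occurs as a component.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} has the same three stages as those in \cite{FKN,Mat25}. One constructs a covering $p_f\colon E_f\to B_f$, shows that $E_f$ is contractible, and computes the deck group. In the last two stages, those papers rely on $\tH$ being a tree. We use instead a Helly property of $\tH$. It lets us filter $E_f$ by the distances between the images of the two ends of a walk, and each step of the filtration becomes an application of Quillen's fiber lemma. The same filtration shows that Busemann functions are the only obstruction to lying in $E_f$.

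\subsection*{Outline of this paper}
Section~\ref{sec:prelim} contains notation and examples, and Section~\ref{sec:tH} studies the graph $\tH$. The three stages above occupy Sections~\ref{sec:covering}, \ref{sec:contractible} and~\ref{sec:group}, the last of which ends with the proofs of Theorems~\ref{thm:main} and~\ref{thm:cases}. Section~\ref{sec:universality} proves Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:examples}.

\subsection*{Related work}
The group $\pi(H)$ and the graph $\tH$ are the $2$-fundamental group and the universal $2$-covering of Matsushita \cite{Mat17}. The covering in Section~\ref{sec:covering} is also his \cite[Proposition~3.1]{Mat25}, in the form given in \cite[Appendix~A]{FKN}. Tight closed walks were introduced for square-free $H$ by Wrochna \cite{Wro20}, and $R_f$ generalizes his group of realizable walks. Graphs with each edge in at most one square were studied through their coverings by Tardif and Wrochna \cite{TW19}, in connection with Hedetniemi's conjecture.

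Bipartite graphs with the Helly property that we establish for $\tH$ are the bipartite absolute retracts of Bandelt, D\"ahlmann and Sch\"utte \cite{BDS87}, also called bi-Helly graphs. Theorem~\ref{thm:helly} is a bipartite counterpart of the local-to-global theorem for Helly graphs of Chalopin, Chepoi, Hirai and Osajda \cite{CCHO}, and we prove it by their method of building the universal cover level by level.

Dochtermann \cite{Doc09} realized arbitrary homotopy types by fixing the domain and varying the codomain, whereas Theorem~\ref{thm:dichotomy} fixes the codomain. Its proof adapts the gadgets with which Lee, Noel and Siggers \cite{LNS20} proved hardness of recoloring for quadrangulations of the sphere, and it uses a universality theorem of Schnider and Weber \cite{SW24}. Meyer \cite{Mey24} proved a topological dichotomy for a different kind of homomorphism complex, in which values may be prescribed and coordinates projected away.

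\subsection*{Remarks on the scope of the results}
We do not characterize all graphs $H$ whose Hom complexes have aspherical components; see Remark~\ref{rmk:fold}. Also, the algorithm in Theorem~\ref{thm:cases} treats $H$ as fixed, while the one in \cite{Wro20,FKN} allows a square-free $H$ to be part of the input.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and set-valued homomorphisms}
All graphs are simple and locally finite. We write $x\sim y$ for adjacency and $d$ for the path metric. Let $N^n(x)$ be the set of vertices joined to $x$ by a walk of length exactly $n$. In a connected bipartite graph with at least one edge,
\[
y\in N^n(x)\iff d(x,y)\le n\ \text{ and }\ d(x,y)\equiv n \pmod 2 .
\]
The two color classes of such a graph are called its \emph{sides}.

A \emph{set-valued homomorphism} $\varphi$ from $G$ to $H$ assigns a nonempty set $\varphi(v)\subseteq V(H)$ to each $v\in V(G)$, so that $x\sim y$ whenever $x\in\varphi(u)$, $y\in\varphi(v)$ and $u\sim v$. Ordered by pointwise inclusion, these form the poset $\Hom(G,H)$. Its minimal elements are the graph homomorphisms.

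\subsection{Poset topology}\label{subsec:poset}
Topological terms applied to a poset refer to its order complex. We use three known facts.
\begin{enumerate}[label=(P\arabic*)]
\item Let $\alpha\colon P\to P$ be monotone and idempotent, with $\alpha\ge\mathrm{id}$ (a \emph{closure operator}) or $\alpha\le\mathrm{id}$ (an \emph{interior operator}). Then $\alpha(P)$ is a deformation retract of $P$ \cite[Corollary~10.12]{Bjo95}.
\item (Quillen's fiber lemma.) A monotone map $\alpha\colon P\to Q$ is a homotopy equivalence if $\alpha^{-1}(Q_{\ge q})$ is contractible for all $q\in Q$ \cite[Theorem~10.5]{Bjo95}.
\item A monotone map $\alpha\colon P\to Q$ is a covering map if, for every $p\in P$, it restricts to bijections $P_{\le p}\to Q_{\le\alpha(p)}$ and $P_{\ge p}\to Q_{\ge\alpha(p)}$ \cite{BM16}.
\end{enumerate}

\begin{lemma}\label{lem:forget}
Let $Z$ and $W$ be posets and $Y$ a subposet of $Z\times W$. Suppose that $(z',w)\in Y$ and $z\le z'$ imply $(z,w)\in Y$, and that the fiber $\{w\mid (z,w)\in Y\}$ is contractible for every $z\in Z$. Then the projection $Y\to Z$ is a homotopy equivalence.
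\end{lemma}
\begin{proof}
On the preimage of $Z_{\ge z}$, the map $(z',w)\mapsto(z,w)$ is an interior operator whose image is the fiber over $z$. Apply (P1) and (P2).
\end{proof}

\subsection{Examples of locally Helly graphs}\label{subsec:examples}

\begin{example}\label{ex:corner}
A graph without corners is locally Helly. Indeed, let $z$ be a common neighbor of $a,b,c$. If two of them coincide, say $a=b$, take $m=a$. Otherwise we may assume $N(a)\cap N(b)=\{z\}$, and then $m=c$ works.

In a corner, each of the three edges at $z$ lies in at least two squares. So a graph with each edge in at most one square has no corner. Neither does the Cartesian product of two square-free graphs: among three neighbors of $z$, two differ from $z$ in the same coordinate, and $z$ is their only common neighbor.
\end{example}

\begin{example}\label{ex:circular}
The circular clique $K_{n/k}$ has vertex set $\Z/n\Z$, with $N(x)=\{x+k,\dots,x+n-k\}$. If $2<n/k<4$, each neighborhood is an arc spanning less than half of the circle. Let $a,b,c$ lie in this order on one such arc. Any neighborhood containing $a$ and $c$ contains the shorter arc between them, and hence contains $b$. So $m=b$ shows that $K_{n/k}$ is locally Helly.
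\end{example}

\begin{example}
Locally Helly graphs are closed under categorical products (choose $m$ coordinatewise) and under retracts (apply the retraction to $m$). Since $\Hom(G,-)$ preserves products up to homotopy, products of cycles show that tori of all dimensions occur in Theorem~\ref{thm:main}.
\end{example}

\subsection{Simplification}\label{subsec:simplification}
The functor $\Hom(-,H)$ turns disjoint unions into products, and it sends a single vertex to a simplex. If $G$ is connected and has an edge, then each element of $\Hom(G,H)$ takes its values in one component of $H$, and this component has an edge. Therefore Theorem~\ref{thm:main} describes the components of $\Hom(G,H)$ for all finite $G$ and all finite locally Helly $H$. In particular, they are always aspherical. In Sections~\ref{sec:tH}--\ref{sec:group}, we let $G$, $H$ and $f$ be as in Theorem~\ref{thm:main}.

\section{The graph $\tH$}\label{sec:tH}

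Let $p\colon\tH\to H$ be the covering projection. It maps $N(x)$ bijectively onto $N(p(x))$ for every vertex $x$. The group $\pi(H)$ acts freely on $V(\tH)$, and its orbits are the fibers of $p$. As all $2$-cells are squares, $\tH$ is bipartite, and $\pi(H)_\ev$ is the subgroup preserving its sides. Every closed walk of length $4$ in $H$ is null-homotopic in $X(H)$ and so lifts to a closed walk. This gives the following rule:
\begin{equation}\label{eq:SL}
\text{if $(x_0,x_1,x_2,x_3)$ is a walk in $\tH$ and $p(x_0)\sim p(x_3)$, then $x_0\sim x_3$.}
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{thm:helly}
Finitely many pairwise intersecting sets of the form $N^n(z)$, with $z\in V(\tH)$ and $n\ge0$, have a common vertex.
\end{theorem}

\subsection{Descending neighbors}
For vertices $z,x$ of $\tH$, put $D_z(x)=\{\,y\in N(x)\mid d(z,y)=d(z,x)-1\,\}$.

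\begin{proposition}\label{prop:descend}
If $d(z,x)\ge2$, then the vertices of $D_z(x)$ have a common neighbor at distance $d(z,x)-2$ from $z$.
\end{proposition}

\begin{proof}
We rebuild $\tH$ around $z$. We construct graphs $W_1\subseteq W_2\subseteq\cdots$ with compatible homomorphisms $\theta\colon W_r\to H$. The vertex set of $W_r$ is a disjoint union of levels $V_0=\{o\},V_1,\dots,V_r$, and $\theta(o)=p(z)$. Each edge joins consecutive levels, and each $x\in V_i$ with $i\ge1$ has a nonempty set $D(x)$ of neighbors in $V_{i-1}$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item $\theta$ is injective on the neighborhood of each vertex $x$, and maps it onto $N(\theta x)$ if $x\notin V_r$.
\item If $(x_0,x_1,x_2,x_3)$ is a walk in $W_r$ and $\theta x_0\sim\theta x_3$, then $x_0\sim x_3$.
\item If $x\in V_i$ with $i\ge2$, the vertices of $D(x)$ have a common neighbor in $V_{i-2}$.
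\end{enumerate}
Let $W_1$ be the star with one leaf over each neighbor of $p(z)$. Given $W_r$, put
\[
Z=\{\,(x,y)\mid x\in V_r,\ y\in N(\theta x)\setminus\theta(D(x))\,\},
\]
and write $(x,y)\approx(x',y')$ if $y=y'$ and $D(x)\cap D(x')\ne\emptyset$.

\smallskip
\emph{Claim. For each $(x,y)\in Z$, some $m\in D(x)$ is adjacent to every $u\in V_r$ such that $\theta u\sim y$ and $D(u)\cap D(x)\neq\emptyset$.}

For $s\in D(x)$, let $U(s)$ be the set of $u\in V_r$ with $u\sim s$ and $\theta u\sim y$. Note that $x\in U(s)$. Since $D(x)$ is finite, it suffices to find, for distinct $s,s'\in D(x)$, a vertex $m\in D(x)$ with $U(m)\supseteq U(s)\cup U(s')$. In this situation $r\ge 2$, and by (c) the vertices $s,s'$ have a common neighbor $t\in V_{r-2}$. The vertices $\theta s,\theta s',y$ have the common neighbor $\theta x$. Let $m_0$ be a vertex of $H$ given by Definition~\ref{def:LH} for this triple. Then $\theta t\sim m_0$, so by (a) there is $m\sim t$ with $\theta m=m_0$. If $u\in U(s)$, then $\theta u$ is adjacent to $\theta s$ and $y$, hence to $m_0$. Applying (b) to $(u,s,t,m)$ gives $u\sim m$. The same holds for $u\in U(s')$. Taking $u=x$ shows $m\in D(x)$, and the claim follows.
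\smallskip

By the claim, $\approx$ is transitive, so it is an equivalence relation. Let $V_{r+1}=Z/{\approx}$. Join the class $[x,y]$ to $x$ for each representative $(x,y)$, and set $\theta[x,y]=y$. The claim gives (c) for the new vertices. It also gives (a) for them, because the neighbors of a new vertex have a common neighbor in $V_{r-1}$, on whose neighborhood $\theta$ is injective. For vertices of $V_r$, (a) holds by construction.

To check (b), let $(x_0,x_1,x_2,x_3)$ be a walk in $W_{r+1}$ with $\theta x_0\sim\theta x_3$. The new vertices occupy positions of the same parity, so after reversing the walk we may assume that $x_1$ and $x_3$ are old. If $x_2$ is new, we replace it by a common neighbor of $x_1$ and $x_3$ in $V_{r-1}$, using (c). If now $x_0$ is old, (b) for $W_r$ applies. Otherwise $x_0=[x_1,y]$ with $x_1\in V_r$, and $x_2\in V_{r-1}$. Suppose that $x_3$ had a neighbor $u$ in $W_r$ with $\theta u=y$. Then (b) applied to $(u,x_3,x_2,x_1)$ would give $u\in D(x_1)$, contradicting $(x_1,y)\in Z$. So there is no such $u$, although $y\sim\theta x_3$. By (a), this forces $x_3\in V_r$ and $(x_3,y)\in Z$. Since $x_2\in D(x_1)\cap D(x_3)$, we get $(x_3,y)\approx(x_1,y)$, and so $x_3\sim x_0$.

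Let $W=\bigcup_r W_r$. By (a) and (b), $\theta\colon W\to H$ is a covering of graphs under which squares lift to squares. It therefore extends to a covering $X(W)\to X(H)$. Moreover, $X(W)$ is simply connected. Indeed, in a nonconstant closed walk based at $o$, consider a vertex of maximal level $i$. If $i=1$, it lies on a backtrack, which we delete. If $i\geq2$, property (c) lets us replace it by a vertex of level $i-2$ without changing the homotopy class. Both moves decrease the sum of the levels. Thus $W$ is isomorphic to $\tH$, by an isomorphism sending $o$ to $z$. Levels are distances from $o$, so (c) is the assertion.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:helly}}
For finite graphs, the passage from Proposition~\ref{prop:descend} to the Helly property is in \cite{BDS87}. We give a direct argument.

\begin{lemma}\label{lem:modular}
If $D_z(x)\cap D_{z'}(x)=\emptyset$, then $d(z,z')=d(z,x)+d(x,z')$.
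\end{lemma}
\begin{proof}
We use induction on $d(x,z')$, the case $x=z'$ being clear. Take $y\in D_{z'}(x)$. Then $y\notin D_z(x)$, so $d(z,y)=d(z,x)+1$. It suffices to show that $D_z(y)\cap D_{z'}(y)=\emptyset$. Suppose that $u$ lies in both sets. Then $d(u,z')=d(x,z')-2$, so $u$ and $x$ are distinct elements of $D_z(y)$, and $d(z,y)\ge 2$. By Proposition~\ref{prop:descend}, they have a common neighbor $t\in D_z(x)$. Since $t\sim u$, we also have $t\in D_{z'}(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Let the sets be $N^{n_i}(z_i)$ for $1\le i\le k$. They lie on one side of $\tH$. By induction on $k$, the first $k-1$ sets have a common vertex $x$, which we choose as close to $z_k$ as possible. Suppose that $x\notin N^{n_k}(z_k)$, so that $d(x,z_k)\ge n_k+2$. Let $x'$ be a common neighbor of $D_{z_k}(x)$ with $d(x',z_k)=d(x,z_k)-2$.

Let $i<k$. If $d(x,z_i)\le n_i-2$, then $d(x',z_i)\le n_i$. Otherwise $d(x,z_i)=n_i$, and
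\[
d(z_i,z_k)\le n_i+n_k<d(z_i,x)+d(x,z_k).
\]
By Lemma~\ref{lem:modular}, some vertex lies in $D_{z_i}(x)\cap D_{z_k}(x)$. It is adjacent to $x'$, so again $d(x',z_i)\le n_i$. Hence $x'$ lies in the first $k-1$ sets, contradicting the choice of $x$.
\end{proof}

\subsection{Recognizing geodesics}
Put $S_z(x)=p(D_z(x))\subseteq V(H)$. These sets play the role of cone types.

\begin{lemma}\label{lem:cone}
Let $x\sim x'$ in $\tH$. Then $d(z,x')=d(z,x)+1$ if and only if $p(x')\notin S_z(x)$. In that case,
\begin{equation}\label{eq:cone}
S_z(x')=\{p(x)\}\cup\{\,y\in N(p(x'))\mid y\text{ has a neighbor in }S_z(x)\,\}.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion holds because $p$ is injective on $N(x)$. If $u\in D_z(x')\setminus\{x\}$, then $u$ has a neighbor in $D_z(x)$ by Proposition~\ref{prop:descend}. Conversely, let $u\sim x'$ and $s\in D_z(x)$ satisfy $p(u)\sim p(s)$. Applying \eqref{eq:SL} to $(u,x',x,s)$ gives $u\sim s$, so $u\in D_z(x')$.
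\end{proof}

Consequently, whether a walk $(x_0,\dots,x_k)$ moves away from $z$ at every step, and if so the set $S_z(x_k)$, depend only on $S_z(x_0)$ and on the projected walk in $H$.

\section{The covering map $p_f$}\label{sec:covering}

Let $q\colon T\to G$ be the universal covering tree, and let $\Gamma\cong\pi_1(G)$ be its deck group. Fix a homomorphism $\tf\colon T\to\tH$ with $p\tf=fq$. There is a unique group homomorphism $\rho\colon\Gamma\to\pi(H)$ with $\tf(\gamma t)=\rho(\gamma)\tf(t)$ for all $\gamma$ and $t$. Its image is $\Lambda_f$. Let $C_f$ be the centralizer of $\Lambda_f$ in $\pi(H)_\ev$.

\begin{definition}
Let $P_f$ be the poset of set-valued homomorphisms $\varphi$ from $T$ to $\tH$ such that, for all $t\in V(T)$ and $\gamma\in\Gamma$, we have $\varphi(\gamma t)=\rho(\gamma)\varphi(t)$ and the set $\varphi(t)$ lies on the same side as $\tf(t)$. Let $E_f$ be the component of $P_f$ containing $\tf$. Define $p_*\colon P_f\to\Hom(G,H)$ by $(p_*\varphi)(q(t))=p(\varphi(t))$, and let $p_f\colon E_f\to B_f$ be its restriction.
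\end{definition}

\begin{proposition}[{Cf.~\cite[Proposition~3.1]{Mat25}}]\label{prop:cover}
The map $p_f$ is a covering map. The fiber of $p_*$ over $f$ is $\{\,c\tf\mid c\in C_f\,\}$.
\end{proposition}
\begin{proof}
We verify (P3) for $p_*$. Let $\varphi\in P_f$. Each $\varphi(t)$ is contained in a neighborhood, so $p$ is injective on it. Hence every $\psi\le p_*\varphi$ has exactly one lift below $\varphi$.

Now let $\psi\ge p_*\varphi$. For $s\sim t$ and $y\in\varphi(s)$ we have $\psi(q(t))\subseteq N(p(y))$, so a lift $\varphi'\ge\varphi$ of $\psi$ must satisfy
\begin{equation}\label{eq:lift}
\varphi'(t)=\{\,u\in N(y)\mid p(u)\in\psi(q(t))\,\}.
\end{equation}
The right-hand side does not depend on $(s,y)$. Indeed, let $u$ belong to it, let $(s',y')$ be another choice, and take $x\in\varphi(t)$. Then \eqref{eq:SL} applied to $(u,y,x,y')$ gives $u\sim y'$. So \eqref{eq:lift} defines an equivariant assignment $\varphi'\ge\varphi$ over $\psi$. If $u\in\varphi'(t)$ and $u'\in\varphi'(s)$ with $s\sim t$, then \eqref{eq:SL} applied to $(u,y,x,u')$ gives $u\sim u'$. Thus $\varphi'\in P_f$. So $p_*$ is a covering map, and so is its restriction $p_f$.

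The elements of $P_f$ over $f$ are lifts of $fq$, so they have the form $c\tf$ with $c\in\pi(H)$. The condition on sides says that $c\in\pi(H)_\ev$. As $\pi(H)$ acts freely, equivariance says that $c$ commutes with $\Lambda_f$.
\end{proof}

\section{Contractibility of $E_f$}\label{sec:contractible}

This section proves the following.

\begin{theorem}\label{thm:contractible}
The poset $E_f$ is contractible.
\end{theorem}

\subsection{A filtration}
For $t\in V(T)$ and $n\ge0$, put
\[
L_n(t)=\bigcap_{t'\in N^n(t)}N^n\bigl(\tf(t')\bigr),\qquad
Y_n=\{\,\varphi\in P_f\mid \varphi(t)\subseteq L_n(t)\text{ for all }t\,\}.
\]
Then $\tf(t)\in L_n(t)$ and $L_n(\gamma t)=\rho(\gamma)L_n(t)$. Each $Y_n$ is finite, and $Y_0=\{\tf\}$.

\begin{lemma}\label{lem:filtration}
We have $L_n(t)\subseteq L_{n+1}(t)$. Every element of $P_f$ comparable with an element of $Y_n$ lies in $Y_{n+1}$.
\end{lemma}
\begin{proof}
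Each $t''\in N^{n+1}(t)$ has a neighbor $t'\in N^n(t)$, and $N^n(\tf(t'))\subseteq N^{n+1}(\tf(t''))$. This proves the first assertion, which settles the case of an element below $\varphi\in Y_n$.

Let $\varphi'\ge\varphi$, $y\in\varphi'(t)$ and $t''\in N^{n+1}(t)$. Choose $s\sim t$ with $t''\in N^n(s)$. Then $y$ is adjacent to the elements of $\varphi(s)\subseteq N^n(\tf(t''))$, so $y\in N^{n+1}(\tf(t''))$.
\end{proof}

\begin{proposition}\label{prop:step}
The inclusion $Y_n\subseteq Y_{n+1}$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Enumerate $V(G)=\{v_1,\dots,v_k\}$. Let $Y^i$ consist of the $\varphi\in Y_{n+1}$ such that $\varphi(t)\subseteq L_n(t)$ whenever $q(t)\in\{v_1,\dots,v_i\}$. Then $Y^0=Y_{n+1}$ and $Y^k=Y_n$. We show that each inclusion $Y^i\subseteq Y^{i-1}$ is a homotopy equivalence.

Fix $t$ with $q(t)=v_i$. Let $Z$ be the poset of restrictions of elements of $Y^{i-1}$ to $V(T)\setminus\Gamma t$. For $\psi\in Z$ and $j\in\{n,n+1\}$, put
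\[
A_j(\psi)=L_j(t)\cap\bigcap_{s\sim t}\ \bigcap_{y\in\psi(s)}N(y).
\]
The group $\Gamma$ acts freely, and no two vertices of $\Gamma t$ are adjacent. So recording the restriction and the value at $t$ gives identifications
\[
Y^{i-1}=\{(\psi,S)\mid\psi\in Z,\ \emptyset\ne S\subseteq A_{n+1}(\psi)\},\qquad
Y^{i}=\{(\psi,S)\mid\psi\in Z,\ \emptyset\ne S\subseteq A_{n}(\psi)\}.
\]
By the definition of $Z$, we have $A_{n+1}(\psi)\neq\emptyset$. We claim that $A_n(\psi)\ne\emptyset$ as well.

This set is the intersection of the finitely many sets $N^n(\tf(t'))$, for $t'\in N^n(t)$, and $N^1(y)$, for $y\in\psi(s)$ and $s\sim t$. The sets of the first kind all contain $\tf(t)$. Those of the second kind all contain $A_{n+1}(\psi)$. Given one set of each kind, we have $t'\in N^{n+1}(s)$, and therefore
\[
y\in L_{n+1}(s)\subseteq N^{n+1}(\tf(t')).
\]
The second vertex of a walk of length $n+1$ from $y$ to $\tf(t')$ lies in both sets. Theorem~\ref{thm:helly} now proves the claim.

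The sets $A_j(\psi)$ can only grow when $\psi$ decreases, and every fiber of $Y^{i-1}\to Z$ or $Y^i\to Z$ has a maximum. By Lemma~\ref{lem:forget}, both projections are homotopy equivalences. Hence so is the inclusion.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:contractible}}
By Proposition~\ref{prop:step}, every $Y_n$ is contractible. Each compact subset of the order complex of $\bigcup_nY_n$ lies in that of some $Y_n$, so the union is contractible by Whitehead's theorem. It contains $\tf$, and by Lemma~\ref{lem:filtration} it is a union of components of $P_f$. Therefore
\begin{equation}\label{eq:Ef}
E_f=\bigcup_{n\ge0}Y_n ,
\end{equation}
and $E_f$ is contractible. \qed

\section{The fundamental group of $B_f$}\label{sec:group}

\subsection{Tight walks and Busemann functions}
For an infinite walk $\lambda=(\lambda_0,\lambda_1,\dots)$ in $\tH$ and a vertex $z$, the sequence $d(z,\lambda_i)-i$ is nonincreasing. We denote its limit by $b_\lambda(z)\in\Z\cup\{-\infty\}$. This is finite if $\lambda$ is a geodesic ray.

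\begin{definition}\label{def:tight}
Let $\omega$ be a closed walk of positive length in $G$, and let $\tau=(t_0,t_1,\dots)$ be a lift to $T$ of the infinite repetition of $\omega$. If $\tf\tau$ is a geodesic ray, we call $\omega$ an \emph{$f$-tight closed walk}, $\tau$ a \emph{tight lift}, and $\tf\tau$ an \emph{$f$-tight ray}.
\end{definition}

By equivariance, the tightness of $\omega$ does not depend on the lift. If $H$ is square-free, it means that $f(\omega)$ is cyclically reduced, as in \cite{Wro20,FKN}.

\begin{proposition}\label{prop:busemann}
A graph homomorphism $\tg\in P_f$ lies in $E_f$ if and only if $b_{\tg\tau}=b_{\tf\tau}$ for every tight lift $\tau$.
\end{proposition}
\begin{proof}
Suppose that $\tg\in E_f$. By \eqref{eq:Ef}, $\tg\in Y_n$ for some $n$. Then $d(\tf t_i,\tg t_{i+n})\le n$ and $d(\tg t_i,\tf t_{i+n})\le n$ for all $i$. The first inequality gives $b_{\tg\tau}\le b_{\tf\tau}$, and the second gives the reverse.

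Suppose that $\tg\notin E_f$. By equivariance, $M=\max_t d(\tf t,\tg t)$ is finite. For every $n$ we have $\tg\notin Y_n$. Since $\tg t$ and $\tf t$ always lie on the same side, this means that there is a walk $(t_0,\dots,t_n)$ in $T$ with $d(\tf t_0,\tg t_n)>n$. Put $z=\tf t_0$ and
\[
\alpha_i=d(z,\tg t_i)-i,\qquad \beta_i=d(z,\tf t_i)-i\qquad(0\le i\le n).
\]
Both sequences are nonincreasing. We have $\alpha_0\le M$, $\alpha_n>0$, $\beta_0=0$ and $\beta_i\ge\alpha_i-M$. Hence $-M<\beta_i\le0<\alpha_i\le M$, and the tuple
\[
\bigl(\alpha_i,\ \beta_i,\ q(t_i),\ S_z(\tf t_i),\ S_z(\tg t_i)\bigr)
\]
ranges over a finite set independent of $n$. For large $n$, it takes the same value at two indices $i<j$. By monotonicity, $\alpha$ and $\beta$ are constant on $[i,j]$. So the images of $(t_i,\dots,t_j)$ under both $\tf$ and $\tg$ move away from $z$ at every step.

Let $\omega$ be the closed walk $(q(t_i),\dots,q(t_j))$, and let $\tau$ be the lift of its infinite repetition that starts at $t_i$. The maps $p\tf$ and $p\tg$ factor through $q$, so the projections of $\tf\tau$ and $\tg\tau$ to $H$ have period $j-i$. For both walks, the set $S_z$ returns to its initial value after one period. By Lemma~\ref{lem:cone} and induction on the number of periods, both walks move away from $z$ forever. Thus $\tau$ is a tight lift, and
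\[
b_{\tg\tau}(z)=d(z,\tg t_i)>d(z,\tf t_i)=b_{\tf\tau}(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cover} and Theorem~\ref{thm:contractible}, $p_f$ is a universal covering with contractible total space. The group $C_f$ acts on $P_f$ by $\varphi\mapsto c\varphi$, and this action commutes with $p_*$. The stabilizer of the component $E_f$ is $\{\,c\in C_f\mid c\tf\in E_f\,\}$. By Proposition~\ref{prop:cover}, it acts freely and transitively on $p_f^{-1}(f)$. It is therefore the deck group of $p_f$, which is isomorphic to $\pi_1(B_f)$ \cite[Proposition~1.39]{Hat02}. Since $b_{c\lambda}=b_\lambda\circ c^{-1}$, Proposition~\ref{prop:busemann} identifies this stabilizer with $R_f$.

If $\Lambda_f$ is trivial, then $\tf$ has finite image, so there is no tight ray and $R_f=\pi(H)_\ev$. This applies in particular when $G=K_2$. For general $f$, the covering space of a component of $\Hom(K_2,H)$ associated with $R_f\subseteq\pi(H)_\ev$ is a $K(R_f,1)$. It is therefore homotopy equivalent to $B_f$ \cite[Theorem~1B.8]{Hat02}.
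\end{proof}

\subsection{The hyperbolic case}

\begin{lemma}\label{lem:torsion}
The group $\pi(H)$ is torsion-free.
\end{lemma}
\begin{proof}
Take $G=K_2$ and any $f$. There are no tight lifts, so Proposition~\ref{prop:busemann} gives $P_f=E_f$, which is contractible. We may view $P_f$ as the poset of vertex sets of complete bipartite subgraphs of $\tH$ with both parts nonempty. It is finite-dimensional, and all of $\pi(H)$ acts on it. The map $p$ is injective on each such vertex set, because it is injective on each part and $H$ has no loops. So the action is free, and $\pi(H)$ has a finite-dimensional classifying space. The lemma follows from \cite[Proposition~2.45]{Hat02}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
In a hyperbolic group, an element of infinite order generates a subgroup of finite index in its centralizer \cite[Corollary~III.$\Gamma$.3.10]{BH99}. By Lemma~\ref{lem:torsion}, the centralizer of every nontrivial element of $\pi(H)$ is therefore infinite cyclic.

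\emph{The three cases.} If $\Lambda_f$ is trivial, we have seen that $R_f=\pi(H)_\ev$. If $\Lambda_f$ is not abelian, it lies in no cyclic group, so $C_f$ and $R_f$ are trivial.

Suppose that $\Lambda_f$ is abelian and nontrivial, and let $A\cong\Z$ be the centralizer of one of its nontrivial elements. Then $\Lambda_f\subseteq A$ and $C_f=A\cap\pi(H)_\ev\cong\Z$. If there is no $f$-tight closed walk, then $R_f=C_f$, and $B_f$ is homotopy equivalent to a circle. Otherwise, let $\lambda$ be a tight ray arising from a closed walk of length $\ell$. Some $h\in\Lambda_f$ satisfies $h\lambda_i=\lambda_{i+\ell}$ for all $i$, so $b_\lambda\circ h^k=b_\lambda-k\ell$ for $k\in\Z$. Thus $\langle h\rangle$ is a nontrivial subgroup of $A$ meeting $R_f$ trivially. It follows that $R_f$ is trivial.

\emph{The number of components in case \textup{(1)}.} If $\Lambda_f$ is trivial, then $\tf$ descends to a homomorphism $G\to\tH$, so $G$ is bipartite. Moreover, every homomorphism $g\in B_f$ has a $\Gamma$-invariant lift in $E_f$, so $\Lambda_g$ is trivial too.

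Let $G$ be bipartite, with a $2$-coloring $\kappa\colon V(G)\to\{0,1\}$. An ordered edge $e=(x_0,x_1)$ of $\tH$ defines a homomorphism $f_e(v)=p(x_{\kappa(v)})$, and $\Lambda_{f_e}$ is trivial. If $\Lambda_f$ is trivial, Proposition~\ref{prop:busemann} shows that $B_f$ contains $f_e$ for all $e$ that start on the appropriate side of $\tH$. So case (1) applies to one or two components. If $H$ is not bipartite, some $c\in\pi(H)$ exchanges the sides of $\tH$, and $f_{ce}=f_e$ shows that there is one. If $H$ is bipartite, the side of $H$ containing $\varphi(v)$ is constant on each component of $\Hom(G,H)$, so there are two.

\emph{The algorithm.} A spanning tree of $G$ yields polynomially many generators of $\Lambda_f$, given as closed walks in $H$ of length $O(|V(G)|)$. Dehn's algorithm for the fixed hyperbolic group $\pi(H)$ \cite[Section~III.$\Gamma$.2]{BH99} decides in polynomial time whether they are trivial and whether they commute.

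To detect tight walks, form the digraph whose vertices are the pairs $(v,S)$ with $v\in V(G)$ and $S\subseteq N(f(v))$. Draw an arc $(v,S)\to(v',S')$ when $v\sim v'$, $f(v')\notin S$ and
\[
S'=\{f(v)\}\cup\{\,y\in N(f(v'))\mid y\text{ has a neighbor in }S\,\}.
\]
By Lemma~\ref{lem:cone}, directed walks from $(v,\emptyset)$ correspond to the walks in $G$ from $v$ whose images under $f$ lift to geodesics. Hence an $f$-tight closed walk exists if and only if a directed cycle is reachable from some $(v,\emptyset)$. For fixed $H$, this digraph has size linear in that of $G$.
\end{proof}

\section{Universality in the presence of a corner}\label{sec:universality}

Part (1) of Theorem~\ref{thm:dichotomy} follows from Example~\ref{ex:corner}, Theorem~\ref{thm:main} and Section~\ref{subsec:simplification}. This section proves part (2). Thus $H$ is now $K_{2,3}$-free, has no edge in exactly one square, and has a corner $(z;x_1,x_2,x_3)$.

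For $\{i,j,k\}=\{1,2,3\}$, let $y_i\ne z$ be a common neighbor of $x_j$ and $x_k$, and let $S_i$ be the square $(z,x_j,y_i,x_k)$. Since $H$ is $K_{2,3}$-free,
\begin{equation}\label{eq:corner}
N(z)\cap N(y_i)=\{x_j,x_k\}.
\end{equation}
The edges lying in squares form a subgraph of $H$. Let $H_0$ be its component containing $z$. Every edge of $H_0$ lies in at least two squares, all of which are contained in $H_0$.

\subsection{The digraph of diagonals}
A \emph{diagonal} is an ordered pair $(a,b)$ of opposite vertices of a square in $H_0$. If this square is $(a,r,b,s)$, then $N(a)\cap N(b)=\{r,s\}$ and $N(r)\cap N(s)=\{a,b\}$. In particular, a diagonal determines its square. It follows that $H_0$ has minimum degree at least $3$, because the two neighbors of a vertex of degree $2$ would be opposite in every square through that vertex.

We define a digraph $\mathcal D$ on the set of diagonals. For every ordered edge $(a,b')$ of $H_0$ and every ordered pair $(S,S')$ of distinct squares containing it, draw an arc $(a,b)\to(a',b')$, where $b$ is opposite to $a$ in $S$ and $a'$ is opposite to $b'$ in $S'$. For each such arc,
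\begin{equation}\label{eq:arc}
a\sim a',\qquad a\sim b',\qquad b\sim b',\qquad b\not\sim a'.
\end{equation}
The first three relations are clear. If $b\sim a'$, then $S$ would be $(a,b',b,a')$. It would share the diagonal $(a',b')$ with $S'$, which is impossible.

\begin{lemma}\label{lem:strong}
The diagonals $\delta_i=(z,y_i)$ and $\bar\delta_i=(y_i,z)$, for $i=1,2,3$, all lie in one strongly connected component of $\mathcal D$.
\end{lemma}
\begin{proof}
Give weight $1/(n-1)$ to each arc arising from an edge that lies in exactly $n$ squares. Let $(a,b)$ be a diagonal. Each of the two edges of its square at $a$ contributes outgoing arcs of total weight $1$. Each of the two edges at $b$ contributes incoming arcs of total weight $1$. So the incoming and outgoing weights agree at every vertex of $\mathcal D$. If no arc leaves a set of vertices, then no arc enters it either. Applying this to the set of vertices reachable from the head of an arc shows that every arc lies on a directed cycle.

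Let $\{i,j,k\}=\{1,2,3\}$. The edge $(z,x_k)$ with the squares $(S_i,S_j)$ gives an arc $\delta_i\to(x_i,x_k)$. The edge $(x_i,z)$ with the squares $(S_j,S_k)$ gives an arc $(x_i,x_k)\to\bar\delta_k$. Hence $\delta_i$ and $\bar\delta_k$ are strongly connected whenever $i\ne k$, and the lemma follows.
\end{proof}

\subsection{Encoding a formula}
Let $F$ be a Boolean formula in conjunctive normal form. Let $Q_F$ be the poset of assignments $\sigma$ of a nonempty set of truth values to each variable, such that every clause contains a \emph{satisfied} literal. Here a literal is satisfied if it is true for all values that $\sigma$ allows. When no clause contains complementary literals, $Q_F$ is the face poset of the cubical complex of subcubes consisting of solutions of $F$.

\begin{proposition}[{Schnider--Weber \cite[Section~2]{SW24}}]\label{prop:SW}
Every finite simplicial complex is homotopy equivalent to $Q_F$ for some formula $F$ with at most three literals in each clause.
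\end{proposition}

Repeating literals, we may assume that every clause of $F$ has exactly three. We build a connected graph $G_F$, starting from a copy of $H_0$. For a diagonal $\delta=(a,b)$, a \emph{$\delta$-vertex} is a new vertex joined to the two common neighbors of $a$ and $b$ in this copy.
\begin{itemize}
\item For each variable $\xi$, add a $\delta_1$-vertex $v_\xi$. It is also a $\bar\delta_1$-vertex.
\item For each clause and each $i\in\{1,2,3\}$, let $\xi$ be the variable of the $i$th literal. Put $\varepsilon_0=\bar\delta_1$ if this literal is $\xi$, and $\varepsilon_0=\delta_1$ if it is $\neg\xi$. By Lemma~\ref{lem:strong}, there is a directed walk $\varepsilon_0\to\dots\to\varepsilon_m=\delta_i$ with $m\ge1$. Add a path $(u_0,u_1,\dots,u_m)$ in which $u_0=v_\xi$ and each $u_j$ with $j\geq1$ is a new $\varepsilon_j$-vertex. We call this path a \emph{wire}, and $u_m$ the \emph{$i$th end} of the clause.
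\item For each clause, add a \emph{clause vertex} joined to $z$ and to the three ends of the clause.
\end{itemize}
Let $P$ be the subposet of $\Hom(G_F,H)$ whose elements restrict to the inclusion on $H_0$.

\begin{proposition}\label{prop:encode}
The poset $P$ is a union of components of $\Hom(G_F,H)$, and it is homotopy equivalent to $Q_F$.
\end{proposition}
\begin{proof}
Clearly $P$ is closed downward. Let $\varphi\in P$, $\varphi'\ge\varphi$ and $x\in V(H_0)$. Every element of $\varphi'(x)$ is adjacent to all neighbors of $x$ in $H_0$, of which there are at least three. As $H$ is $K_{2,3}$-free, $\varphi'(x)=\{x\}$. This proves the first assertion.

Consider a wire, and write $\varepsilon_j=(a_j,b_j)$. The edges from $u_j$ to $H_0$ say exactly that $\varphi(u_j)\subseteq\{a_j,b_j\}$. By \eqref{eq:arc}, the edge $u_{j-1}u_j$ then says exactly that
\begin{equation}\label{eq:wire}
b_{j-1}\in\varphi(u_{j-1})\ \Longrightarrow\ \varphi(u_j)=\{b_j\}.
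\end{equation}
At the vertices $v_\xi$, read $y_1$ as true and $z$ as false. The literal of the wire is then satisfied if and only if $\varphi(u_0)=\{a_0\}$. If it is not satisfied, \eqref{eq:wire} forces $\varphi(u_j)=\{b_j\}$ for all $j\ge1$. In particular, the end of the wire then has value $\{y_i\}$.

Let $P'$ be the poset of restrictions of elements of $P$ to the complement of the clause vertices. If the $i$th end of a clause allows $y_i$ for all three $i$, then by \eqref{eq:corner} no value is available at the clause vertex. If the $i$th end has value $\{z\}$ for some $i$, then $x_i$ is available. So $P'$ is defined by the constraints above, together with the condition that every clause has an end with value $\{z\}$. The clause vertices are pairwise nonadjacent, so each fiber of $P\to P'$ has a maximum. By Lemma~\ref{lem:forget}, this map is a homotopy equivalence.

Restriction to the vertices $v_\xi$ maps $P'$ to $Q_F$, and shrinking the values at these vertices preserves membership in $P'$. By Lemma~\ref{lem:forget}, it remains to show that the fiber over each $\sigma\in Q_F$ is contractible.

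In this fiber, the wires of unsatisfied literals have forced values. List the vertices $u_j$, $j\ge1$, of the other wires so that each comes after its predecessor on the wire. Let $\Phi_r$ be the part of the fiber in which the first $r$ listed vertices have their respective values $\{a_j\}$. Then $\Phi_0$ is the whole fiber. The last $\Phi_r$ is a single point; it is nonempty because every clause has a satisfied literal.

Let $u_j$ be the $r$th listed vertex. On $\Phi_{r-1}$, its predecessor has value $\{a_{j-1}\}$, so adding $a_j$ to the value at $u_j$ preserves \eqref{eq:wire} along the wire. It also preserves the condition on the clause, since $a_m=z$. This operation is a closure operator on $\Phi_{r-1}$. On its image, replacing the value at $u_j$ by $\{a_j\}$ is an interior operator with image $\Phi_r$. By (P1), the fiber is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
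Given a finite connected complex $\Delta$, choose $F$ as in Proposition~\ref{prop:SW}. By Proposition~\ref{prop:encode}, $P$ is homotopy equivalent to $\Delta$, and so it is a single component of $\Hom(G_F,H)$. This proves (2). Taking $\Delta=S^2$ shows that asphericity excludes corners. The last assertion now follows from Example~\ref{ex:corner} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(1) The complex $\Hom(K_2,K_{n/k})$, also known as the box complex, is homotopy equivalent to a circle for $2<n/k<4$; see \cite{WZ20}. Apply Example~\ref{ex:circular} and Theorem~\ref{thm:main}.

(2) Since the minimum degree is at least $3$, a path of length $2$ lies on at most one face. Hence $X(H)=\Sigma$, every edge lies in exactly two squares, and $H$ is $K_{2,3}$-free. Two neighbors of a vertex $z$ have a second common neighbor exactly when they are consecutive around $z$. So there is a corner at $z$ exactly when $z$ has degree $3$. If there is such a vertex, Theorem~\ref{thm:dichotomy} applies. Otherwise Theorem~\ref{thm:cases} applies, since $\pi_1(\Sigma)$ is hyperbolic, and the cover of $\Sigma$ associated with $\pi(H)_\ev$ is a $K(\pi(H)_\ev,1)$.
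\end{proof}

\begin{remark}\label{rmk:fold}
The assumption on edges in Theorem~\ref{thm:dichotomy} cannot be omitted. The $3$-cube with one vertex deleted is $K_{2,3}$-free and has a corner, and by \eqref{eq:corner} it is not locally Helly. However, it reduces to $K_2$ by repeatedly deleting a vertex whose neighborhood is contained in that of another. Such deletions preserve the homotopy type of $\Hom(G,-)$ \cite{Koz06}, so all components are contractible. For the same reason, Theorem~\ref{thm:main} determines the components for every graph that reduces to a locally Helly graph in this way.
\end{remark}

\end{document}
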